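\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\tp}{^{\rm t}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Correlation types and embeddings]
{Correlation types and embeddings of commuting von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A finite family of commuting von Neumann algebras determines a correlation type: the
correlations obtained by measuring in these algebras, with tensor product entanglement available
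for free. We show that, for any number of parties, the type of an irreducible family on a
separable Hilbert space is contained in the type of a second family if and only if the first
family, or its complex conjugate, embeds in the stabilisation of the second. The inclusion is
decided by a single correlation, in a Bell scenario whose size depends only on the number of
parties. Neither Haag duality nor the existence of a trace is assumed. We deduce that, in this
scenario, every irreducible separable family other than a tensor product yields a non-spatial
correlation, and no separable family yields all quantum commuting correlations. Moreover, if the
values of one type dominate those of another in this scenario, then they do so for all non-local
games.
\end{abstract}

\maketitle

\tableofcontents


\section{Introduction}\label{s_intro}

The statistics that non-communicating parties can produce depend on the operator algebras in
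which they measure. The local, quantum, spatial, approximately quantum and quantum commuting
correlations form a chain
$$\cl C_{\rm loc}\subseteq \cl C_{\rm q}\subseteq \cl C_{\rm qs}\subseteq \cl C_{\rm qa}
\subseteq \cl C_{\rm qc},$$
in which every inclusion is strict \cite{bell, cs, slofstra, jnvwy}. Hoefer and Todorov
\cite{ht} attached to a correlation type a notion of homomorphism between hypergraphs and between
non-local games. They compared the values of homomorphic games, and described the four-party
correlations behind this comparison through multivariate tensor products. The hierarchy of their
notions is inherited from the hierarchy of the underlying resources.

There are many more resources than the five above. Several regions in a quantum field theory,
or several cones in a spin lattice, give a \emph{system} $\bM$ of commuting von Neumann algebras.
It has its own correlation type $\cl C_{\bM}$, lying between $\cl C_{\rm qs}$ and
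$\cl C_{\rm qc}$. This raises two questions. When does one system produce all the correlations
of another? How much of a system is remembered by finite tables of probabilities?

We answer both questions for irreducible systems on separable Hilbert spaces. For every number
$k$ of parties there is a Bell scenario, with $n = n(k)$ inputs and four outputs, such that
\begin{equation}\label{eq_intro}
\cl C_{\bN}(n,4)\subseteq \cl C_{\bM}(n,4) \ \Longleftrightarrow \
\bN \mbox{ or } \overline{\bN} \mbox{ embeds in the stabilisation of } \bM
\end{equation}
whenever $\bN$ is such a system and $\bM$ is arbitrary (Theorem \ref{th_class}). Thus the
hierarchy of these correlation types is the hierarchy of embeddings, and all of it is visible in
one finite dimensional convex set.

The equivalence (\ref{eq_intro}) follows from a certification result, Theorem \ref{th_main}.
Take any vector state of $\bN$, add a maximally entangled state of a fixed size, and allow an
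arbitrarily small perturbation. The resulting state produces a correlation which forces, in
every model, the presence of the whole of $\bN$ together with the original state, up to complex
conjugation. As consequences, we show that every departure from a tensor product decomposition
is witnessed by a correlation in our scenario, that no system on a separable space realises all
of $\cl C_{\rm qc}(n,4)$, and that the comparison of the values of two arbitrary systems reduces
to this scenario.

The closest earlier results concern self-testing. All finite dimensional pure entangled states
can be self-tested, for two parties by \cite{cgs} and for any number of parties by
\cite{allpure}, in scenarios that grow with the dimension. Scenarios of fixed size are known for
particular families of states \cite{fu, mps}. Self-testing for commuting operators was formulated
in \cite{pszz, ctt}. In that setting, traces on finitely presented C*-algebras have been encoded
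in synchronous correlations \cite{cz}, and exact embezzlement has been self-tested
\cite{harris, ps}. The type of a factor is related to embezzlement in \cite{lsww}, and to the
existence of perfect strategies in \cite{dm}. An analogue of (\ref{eq_intro}) for finite
dimensional states is due to Buscemi \cite{buscemi}; it uses games of all sizes, with trusted
quantum inputs. We are not aware of a certification theorem for general commuting algebras. The
main obstacle is that an operator of one party is normally certified by an operator of another
party with the same action on the state. With three or more parties, or without Haag duality,
such operators need not exist. Indeed, there are entangled pure states of commuting algebras
that violate no Bell inequality \cite{wild}.

The paper is organised as follows. Section \ref{s_setup} introduces systems and embeddings. In
Section \ref{s_bilinear} we show that a correlation can enforce finitely many bilinear equations
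between non-selfadjoint operators. We use a certified maximally entangled state as a source of
quantum inputs, as in \cite{bsca}; its certification draws on the linear relations of \cite{mps}
and the Jordan algebras of \cite{cmv}. Section \ref{s_poly} passes to polynomial equations. In
Section \ref{s_seq} we enforce the boundedness of an arbitrary sequence of polynomials on a
vector. The sequence is stored in one real coefficient and evaluated by a history state in the
sense of Feynman and Kitaev \cite{ksv}. The missing operators of the second party are supplied by
a Fock space perturbation of the state, modelled on Popescu's Poisson kernel \cite{pop}. Section
\ref{s_cert} contains the certification theorem, in which complex conjugation enters as it does
in \cite{mm}. The consequences are derived in Section \ref{s_hier}.

\smallskip

We refer to \cite{tak} for von Neumann algebra theory. We write $(e_t)_{t\geq 0}$ for the
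canonical basis of $\ell^2$, and $e_se_t^*$ for the matrix units. The real symmetric $d$ by $d$
matrices form the space $\Sym_d$, the transpose of $X$ is $X\tp$, and
$\Omega_d = d^{-1/2}\sum_{i=0}^{d-1} e_i\otimes e_i$. A \emph{symmetry} is a selfadjoint unitary.
All polynomials are in non-commuting variables. The number $k\geq 2$ of parties is fixed
throughout.


\section{General setup}\label{s_setup}

\begin{definition}\label{d_system}
A \emph{system} is a tuple $\bM = (H;\cl M_1,\dots,\cl M_k)$ of mutually commuting von Neumann
algebras on a non-zero Hilbert space $H$. It is \emph{separable} if $H$ is separable, and
\emph{irreducible} if the algebras together generate $\cl B(H)$. A \emph{pointed system} is a
pair $(\bM,\zeta)$, where $\zeta\in H$ is a unit vector. It is \emph{faithful} if $\zeta$ is
separating for each $\cl M_j$.
\end{definition}

The \emph{conjugate} $\overline{\bM}$ consists of the conjugate algebras on the conjugate
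Hilbert space. The \emph{stabilisation} $\bM^{\infty}$ acts on $H\otimes(\ell^2)^{\otimes k}$;
its $j$-th algebra is $\cl M_j\bar\otimes\cl B(\ell^2)$, where $\cl B(\ell^2)$ acts on the $j$-th
copy of $\ell^2$. We have $(\bM^{\infty})^{\infty}\cong\bM^{\infty}$. We also write $\bM^{(d)}$
for the system on $\bb{C}^d\otimes\bb{C}^d\otimes H$ obtained by giving one copy of $M_d$ to each
of the first two parties.

A pointed system $(\bM,\zeta)$ \emph{realises} a correlation $p$ of size $(n,m)$ if there are
POVM's $(E^{(j)}_{x,a})_{a=1}^m$ in $\cl M_j$, $x = 1,\dots,n$, such that
$$p(a_1,\dots,a_k|x_1,\dots,x_k) =
\big\langle E^{(1)}_{x_1,a_1}\cdots E^{(k)}_{x_k,a_k}\zeta,\zeta\big\rangle.$$
Smaller input and output sets are padded with trivial POVM's and zero effects. In a faithful
realisation, an output of probability zero has zero effect.

Let $\cl C_{\bM}(n,m)$ be the set of correlations of size $(n,m)$ realised by
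$(\bM^{\infty},\zeta)$ for some $\zeta$. It is convex, since the copies of $\ell^2$ can carry
shared randomness. An inclusion $\cl C_{\bN}\subseteq\cl C_{\bM}$, written without a size, refers
to all sizes. The trivial system $(\bb{C};\bb{C},\dots,\bb{C})$ gives the spatial correlations
$\cl C_{\rm qs}$, and the union of all the sets $\cl C_{\bM}$ is $\cl C_{\rm qc}$.

\begin{definition}\label{d_emb}
An \emph{embedding} of $\bN = (K;\cl N_1,\dots,\cl N_k)$ in $\bM$ is an isometry $V : K\to H$ for
which there exist normal, not necessarily unital, *-homomorphisms $\pi_j : \cl N_j\to\cl M_j$
with
$$\pi_j(a)V = Va, \ \ \ a\in\cl N_j, \ j = 1,\dots,k.$$
If $V\xi = \zeta$, we say that $(\bM,\zeta)$ \emph{contains} $(\bN,\xi)$. We write
$\bN\preceq\bM$ if $\bN$ or $\overline{\bN}$ embeds in $\bM^{\infty}$.
\end{definition}

Embeddings can be composed, conjugated and stabilised, so $\preceq$ is a quasi-order.

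\begin{lemma}\label{l_basic}
\begin{itemize}
\item[(i)] If $\bN\preceq\bM$ then $\cl C_{\bN}\subseteq\cl C_{\bM}$.
\item[(ii)] Let $V : K\to H$ be an isometry. Suppose that, for each $j$, there is a set
$S_j\subseteq\cl M_j$ of operators reduced by $VK$ such that $V^*S_jV$ generates $\cl N_j$. Then
$V$ is an embedding.
\item[(iii)] A pointed system realising $p$ contains a faithful one realising $p$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Conjugation does not change probabilities, so we may assume that $\bN^{\infty}$ embeds in
$\bM^{\infty}$. Apply $V$ to the vector and $\pi_j$ to the POVM's, and add $I - \pi_j(I)$ to one
effect of each POVM.

(ii) Let $\cl B_j$ be the von Neumann algebra generated by $S_j$. The map $b\mapsto V^*bV$ is a
normal *-homomorphism from $\cl B_j$ onto $\cl N_j$, and so restricts to an isomorphism on a
central summand of $\cl B_j$. Its inverse $\pi_j$ satisfies $\pi_j(a)V = VV^*\pi_j(a)V = Va$.

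(iii) Let $s_j\in\cl M_j$ be the support of the state defined by $\zeta$, and
$s = s_1\cdots s_k$. Restrict the algebras $s_j\cl M_js_j$ to $sH$, and compress the effects of
party $j$ by $s_j$. Since $s\zeta = \zeta$, this is a faithful realisation of $p$. The inclusion
$sH\to H$ is an embedding by (ii).
\end{proof}


\section{Bilinear equations}\label{s_bilinear}

\subsection{A certified register}

For each $d$, fix a finite set $\cl Q_d\subseteq\Sym_d$ of projections, containing $I$, such
that
$$P\otimes P\in{\rm span}\{Q\otimes Q : Q\in\cl Q_d\}
\ \mbox{ for every projection } P\in\Sym_d.$$
Taking a partial trace shows that $\cl Q_d$ spans $\Sym_d$. For $X\in M_d$, let $X^{(1)}$ and
$X^{(2)}$ be its copies in the first two algebras of a system $\bK^{(d)}$. We write ${\rm tr}$
for the normalised trace on $M_d$.

\begin{lemma}\label{l_register}
Let $(\bM,\zeta)$ be faithful. Suppose that $A_Q\in\cl M_1$ and $B_Q\in\cl M_2$ are positive
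contractions such that, for $Q,R\in\cl Q_d$,
$$\langle A_Q\zeta,\zeta\rangle = \langle B_Q\zeta,\zeta\rangle = {\rm tr}(Q), \ \ \
\langle A_QB_R\zeta,\zeta\rangle = {\rm tr}(QR).$$
Then, up to unitary equivalence, $(\bM,\zeta) = (\bK^{(d)},\Omega_d\otimes\eta)$ for a faithful
pointed system $(\bK,\eta)$, with $A_Q = Q^{(1)}$ and $B_Q = Q^{(2)}$.
\end{lemma}

\begin{proof}
The positive operators $A_Q(I - B_Q)$ and $(I - A_Q)B_Q$ have expectation zero, so
$A_Q\zeta = A_QB_Q\zeta = B_Q\zeta$. Hence $A_Q^2\zeta = A_Q\zeta$, and $A_Q$ is a projection.
For real $c_Q$ we have
$$\Big\|\sum c_QA_Q\zeta\Big\|^2 = {\rm tr}\Big(\big(\sum c_QQ\big)^2\Big),$$
so $Q\mapsto A_Q$ extends to a unital real linear map $\Phi : \Sym_d\to\cl M_1$. The bilinear map
$$(X,Y)\mapsto\Phi(X)\Phi(Y) - \tfrac12\Phi(XY + YX)$$
vanishes at $(Q,Q)$ for $Q\in\cl Q_d$, and therefore at $(P,P)$ for all projections $P$. Thus
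$\Phi$ preserves projections, and hence their orthogonality. By the spectral theorem, $\Phi$ is a
Jordan homomorphism; in particular, it preserves the products $XYZ + ZYX$.

Set $u_0 = \Phi(e_0e_0^*)$ and $u_i = \Phi(e_ie_0^* + e_0e_i^*)u_0$ for $i\geq 1$. The Jordan
identities give
$$u_i^*u_i = u_0, \ \ \ u_iu_l^* + u_lu_i^* = \Phi(e_ie_l^* + e_le_i^*).$$
So $(u_iu_l^*)_{i,l}$ is a system of matrix units, and $\Phi$ extends to a unital
*-homomorphism on $M_d$. The same holds for the second party. This gives $\bM = \bK^{(d)}$, with
$A_Q = Q^{(1)}$ and $B_Q = Q^{(2)}$. Finally, $X^{(1)}\zeta = X^{(2)}\zeta$ for all
$X\in\Sym_d$. Since only scalar matrices commute with $\Sym_d$, it follows that
$\zeta = \Omega_d\otimes\eta$.
\end{proof}

For $E = (E_{i,l})\in M_d(\cl K_1)$ and $W\in\Sym_d$, let $E[W] = \sum_{i,l}W_{i,l}E_{i,l}$. If
$F = I$, or $F\in\cl K_j$ with $j\geq 3$, then
\begin{equation}\label{eq_read}
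\big\langle EW^{(2)}F(\Omega_d\otimes\eta),\Omega_d\otimes\eta\big\rangle
= \tfrac1d\langle E[W]F\eta,\eta\rangle.
\end{equation}
Suppose that $E$ and $F$ are effects and that the second party has a binary input for each
$Q\in\cl Q_d$. As $\cl Q_d$ spans $\Sym_d$, the number (\ref{eq_read}) is then a linear function
of the correlation. The same is true with the first two parties interchanged.

\subsection{Rows of operators}

\begin{definition}\label{d_scheme}
A \emph{bilinear scheme} of length $r$ consists of disjoint finite sets $U_1$ and $U_2$, a set
of \emph{edges} $(u,v)\in U_1\times U_2$, and a real matrix $B^{u,v} = (B^{u,v}_{i,l})_{i,l=0}^r$
for each edge. A \emph{solution} in a pointed system $(\bK,\eta)$ assigns to each $u\in U_j$ a
row $z_u = (z_{u,0},\dots,z_{u,r})$ over $\cl K_j$, with $z_{u,0} = I$ and
$\sum_{i\geq 1}z_{u,i}z_{u,i}^*\leq I$, such that
$$\sum_{i,l=0}^r B^{u,v}_{i,l}z_{u,i}z_{v,l}\,\eta = 0 \ \ \mbox{ for every edge } (u,v).$$
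\end{definition}

For $c\in\bb{R}^{r+1}$ we write $z_uc = \sum_i c_iz_{u,i}$.

\begin{proposition}\label{p_bilinear}
Let $(z_u)$ be a solution of a bilinear scheme in $(\bK,\eta)$. Let
$(F_{y,+},F_{y,-})_{y\in Z}$ be a finite family of binary POVM's, each in one of the algebras
$\cl K_j$, $j\geq 3$. There are integers $n$ and $d$, depending only on $r$, $|U_1|$, $|U_2|$ and
$|Z|$, and a correlation $p$ of size $(n,4)$ realised by $(\bK^{(d)},\Omega_d\otimes\eta)$, with
the following property.

Every pointed system realising $p$ contains a faithful pointed system
$(\tilde\bK,\tilde\eta)$ which has a solution $(\tilde z_u)$, and POVM's
$(\tilde F_{y,+},\tilde F_{y,-})$ in the corresponding algebras, such that, for $u\in U_1$,
$c\in\bb{R}^{r+1}$ and $y\in Z$,
\begin{itemize}
\item[(i)] ${\rm Re}\langle(\tilde z_uc)\tilde\eta,\tilde\eta\rangle =
{\rm Re}\langle(z_uc)\eta,\eta\rangle$;
\item[(ii)] if $F_{y,\pm}(z_uc)\eta = 0$ then $\tilde F_{y,\pm}(\tilde z_uc)\tilde\eta = 0$.
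\end{itemize}
\end{proposition}

\begin{proof}
\emph{The correlation.} Let $d_0 = (r+1)(|U_1| + |U_2|)$. For small $\delta > 0$ there are real
$r+1$ by $d_0$ matrices $\Lambda_u$ with
$$\Lambda_u\Lambda_u\tp = \tfrac12 I, \ \ \ \
\Lambda_u\Lambda_v\tp = \delta B^{u,v} \ \mbox{ for every edge } (u,v).$$
Indeed, the symmetric block matrix with these blocks, and zeros elsewhere, is positive, and we
take the block rows of its square root.

Set $d = d_0 + 4$ and write $\bb{R}^d = \bb{R}^2\oplus\bb{R}^2\oplus\bb{R}^{d_0}$. For $j = 1,2$,
let $\Pi_j$ be the projection onto the $j$-th plane. In that plane choose row vectors
$t_{j,1},t_{j,2},t_{j,3}$ of length $\sqrt2$ and with sum zero. The three matrices
$t_{j,\alpha}\tp t_{j,\alpha}$ are linearly independent, and their sum is $3\Pi_j$. Regard the
rows of $\Lambda_u$ as vectors in the last summand of $\bb{R}^d$. For $u\in U_j$, let
$L_{u,\alpha}$ be obtained from $\Lambda_u$ by adding $t_{j,\alpha}$ to its top row. Then
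\begin{equation}\label{eq_LL}
L_{u,\alpha}L_{u,\alpha}\tp = \tfrac12 I + 2e_0e_0^*, \ \ \ \
L_{u,1}L_{v,1}\tp = \delta B^{u,v} \ \mbox{ for every edge } (u,v).
\end{equation}
Define elements of $M_d(\cl K_j)$ by
$$E_{u,\alpha} = \tfrac13L_{u,\alpha}\tp z_u^*z_uL_{u,\alpha} \ \ (\alpha = 1,2,3), \ \ \ \
E_{u,4} = I - E_{u,1} - E_{u,2} - E_{u,3}.$$
The first three have sum $\Pi_j + (z_u\Lambda_u)^*(z_u\Lambda_u)$, and
$\|z_u\Lambda_u\|^2 = \frac12\|z_uz_u^*\|\leq 1$. Hence $(E_{u,\alpha})_{\alpha}$ is a POVM and
$E_{u,4}\Pi_j = 0$.

Give party $j\in\{1,2\}$ these POVM's, for $u\in U_j$, and the POVM's $(Q^{(j)},I - Q^{(j)})$,
for $Q\in\cl Q_d$. Give the other parties the POVM's $(F_{y,+},F_{y,-})$. Let $p$ be the
resulting correlation.

\smallskip

\emph{Its realisations.} By Lemmas \ref{l_basic} (iii) and \ref{l_register}, we may assume that
the given realisation is $(\tilde\bK^{(d)},\Omega_d\otimes\tilde\eta)$, where
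$(\tilde\bK,\tilde\eta)$ is faithful and the inputs $Q$ have the same effects as above. This
pointed system contains $(\tilde\bK,\tilde\eta)$. Denote its other effects by
$\tilde E_{u,\alpha}$ and $\tilde F_{y,\pm}$. The numbers (\ref{eq_read}) agree in the two
realisations.

Let $W\in\Sym_d$ be a projection with $E_{u,\alpha}W = 0$. The partial trace of
$W\tilde E_{u,\alpha}W$ is $\tilde E_{u,\alpha}[W]$, which has expectation zero. By
faithfulness, $\tilde E_{u,\alpha}W = 0$. Thus, for $u\in U_j$, we have
$\tilde E_{u,4}\Pi_j = 0$, and $\tilde E_{u,\alpha}$ is supported on the row space of
$L_{u,\alpha}$ for $\alpha\leq 3$. By (\ref{eq_LL}), the rows of $L_{u,\alpha}$ are independent,
so
$$\tilde E_{u,\alpha} = \tfrac13L_{u,\alpha}\tp G_{u,\alpha}L_{u,\alpha}
\ \ \mbox{ for some } G_{u,\alpha}\in M_{r+1}(\tilde{\cl K}_j)^+.$$
Compressing $\sum_{\alpha}\tilde E_{u,\alpha} = I$ by $\Pi_j$ gives
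$$\sum_{\alpha=1}^3 t_{j,\alpha}\tp t_{j,\alpha}\otimes(G_{u,\alpha})_{0,0} = 3\Pi_j\otimes I,$$
and hence $(G_{u,\alpha})_{0,0} = I$.

Let $\tilde z_u$ be the top row of $G_{u,1}$, and $\rho_u = \tilde z_uL_{u,1}$. Taking the Schur
complement, we obtain
$$G_{u,1}\geq\tilde z_u^*\tilde z_u, \ \ \ \ I\geq\tilde E_{u,1}\geq\tfrac13\rho_u^*\rho_u.$$
By (\ref{eq_LL}), $\frac12\tilde z_u\tilde z_u^* + 2I = \rho_u\rho_u^*\leq 3I$, that is,
$\sum_{i\geq 1}\tilde z_{u,i}\tilde z_{u,i}^*\leq I$. For an edge $(u,v)$, the probability of
the outputs $(1,1)$ on the inputs $(u,v)$ is at least
$$\frac{1}{9d}\Big\|\sum_{s}\rho_{u,s}\rho_{v,s}\tilde\eta\Big\|^2
= \frac{\delta^2}{9d}\Big\|\sum_{i,l}B^{u,v}_{i,l}\tilde z_{u,i}\tilde z_{v,l}\tilde\eta\Big\|^2.$$
In the original realisation the corresponding bound is an equality, so this probability is zero.
Therefore $(\tilde z_u)$ is a solution.

Given $u\in U_1$ and $c$, choose columns $\lambda,\mu\in\bb{R}^d$ with $L_{u,1}\lambda = c$ and
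$L_{u,1}\mu = e_0$. Then
$$3\tilde E_{u,1}[\lambda\mu\tp + \mu\lambda\tp] = \tilde z_uc + (\tilde z_uc)^*, \ \ \ \
3\tilde E_{u,1}[\lambda\lambda\tp]\geq(\tilde z_uc)^*(\tilde z_uc),$$
and both relations are equalities in the original realisation. By (\ref{eq_read}), the first
gives (i) and the second gives (ii).
\end{proof}


\section{Polynomial equations}\label{s_poly}

In a pointed system $(\bK,\eta)$, we call $a'\in\cl K_2$ a \emph{mirror} of $a\in\cl K_1$ if
$a\eta = a'\eta$. If $a'$ and $b'$ are mirrors of $a$ and $b$, then $b'a'$ is a mirror of $ab$.
Mirrors allow us to express products through bilinear equations.

\begin{definition}\label{d_pres}
A \emph{presentation} consists of variables $a_1,\dots,a_r$, positive numbers $\alpha_i$ and
$\beta_i$, a finite list $\cl R$ of real polynomials in the variables, disjoint finite sets
$Y_2,\dots,Y_k$ of symbols, and two real polynomials $R_y$ and $S_y$ in the variables for each
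symbol $y$.

A \emph{solution} in $(\bK,\eta)$ consists of operators $a_i\in\cl K_1$ with mirrors $a_i'$, and
contractions $y\in\cl K_j$ for $y\in Y_j$, such that $\|a_i\|\leq\alpha_i$,
$\|a_i'\|\leq\beta_i$ and
$$R(a)\eta = 0 \ \ (R\in\cl R), \ \ \ \ yR_y(a)\eta = S_y(a)\eta \ \ (y\in Y_2\cup\dots\cup Y_k).$$
The \emph{shape} of the presentation consists of $r$, $|\cl R|$, the numbers $|Y_j|$, and an
upper bound $\ell\geq 1$ for the degrees of its polynomials.
\end{definition}

Note that the shape does not record the coefficients or the norm bounds.

\begin{proposition}\label{p_poly}
For each shape there are $n$ and $d$ with the following property. Suppose that a presentation of
this shape has a solution in $(\bK,\eta)$ in which every $y$ is a symmetry. Then
$(\bK^{(d)},\Omega_d\otimes\eta)$ realises a correlation $p$ of size $(n,4)$ such that every
pointed system realising $p$ contains a faithful pointed system $(\tilde\bK,\tilde\eta)$ with a
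solution $(\tilde a,\tilde a',\tilde y)$. Moreover,
$${\rm Re}\langle w(\tilde a)\tilde\eta,\tilde\eta\rangle = {\rm Re}\langle w(a)\eta,\eta\rangle$$
for all monomials $w$ of degree at most $\ell$.
\end{proposition}

\begin{proof}
Let $w$ range over the non-empty words $i_1\cdots i_s$ of length at most $\ell$. Put
$a_w = a_{i_1}\cdots a_{i_s}$ and $a_w' = a_{i_s}'\cdots a_{i_1}'$, and let $\alpha_w$ and
$\beta_w$ be the corresponding products of the bounds. Write all polynomials of the presentation
as linear combinations of $I$ and the $a_w$. Let $\cl E$ be the list of equations
$$a_ia_w'\eta = a_{iw}\eta \ \ (|w| < \ell), \ \ \ \ R(a)\eta = 0 \ \ (R\in\cl R).$$

We define a bilinear scheme together with a solution. Choose $\kappa > 0$ so small that the rows
below satisfy the norm condition of Definition \ref{d_scheme}, and pad them with zeros to a
common length. The first party has the rows
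$$z_{u_w} = (I,a_w/\alpha_w), \ \ \ \ z_{u_*} = (I,(\kappa a_w)_w).$$
The second party has the rows
$$z_{v_w} = (I,a_w'/\beta_w), \ \ \ z_{v_e} = (I,(\kappa a_w')_w) \ \ (e\in\cl E), \ \ \
z_{v_y} = (I,y) \ \ (y\in Y_2).$$
Each of the edges $(u_w,v_w)$, $(u_*,v_w)$ and $(u_w,v_e)$ carries the equation
$a_w\eta = a_w'\eta$, written in the entries of its two rows. The edge $(u_*,v_e)$ carries the
equation $e$, and the edge $(u_*,v_y)$ carries $yR_y(a)\eta = S_y(a)\eta$.

Apply Proposition \ref{p_bilinear}, with $F_{y,\pm} = (I\pm y)/2$ for $y\in Y_j$, $j\geq 3$.
Since $\tilde\eta$ is separating, the first group of edges shows that all rescaled entries
standing for $a_w$ equal one operator $\tilde a_w$, and all those standing for $a_w'$ equal a
mirror $\tilde a_w'$ of it. The short rows give the norm bounds, including $\|\tilde y\|\leq 1$
for $y\in Y_2$. Further,
$$\tilde a_{iw}\tilde\eta = \tilde a_i\tilde a_w'\tilde\eta = \tilde a_i\tilde a_w\tilde\eta,$$
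so $\tilde a_{iw} = \tilde a_i\tilde a_w$. The equations for $R\in\cl R$ and $y\in Y_2$ now
follow from the remaining edges, and the assertion about moments follows from Proposition
\ref{p_bilinear} (i).

Let $y\in Y_j$ with $j\geq 3$. Since $y$ is a symmetry, it interchanges $R_y(a)\eta$ and
$S_y(a)\eta$, so $F_{y,\mp}(R_y(a)\pm S_y(a))\eta = 0$. By Proposition \ref{p_bilinear} (ii),
the contraction $\tilde y = \tilde F_{y,+} - \tilde F_{y,-}$ satisfies
$$\tilde y(R_y(\tilde a)\pm S_y(\tilde a))\tilde\eta =
\pm(R_y(\tilde a)\pm S_y(\tilde a))\tilde\eta.$$
Adding the two equations gives $\tilde yR_y(\tilde a)\tilde\eta = S_y(\tilde a)\tilde\eta$.
\end{proof}


\section{Sequences of polynomials}\label{s_seq}

We now remove two restrictions of Section \ref{s_poly}: the number of conditions becomes
infinite, and mirrors are no longer assumed to exist.

Fix disjoint sets of symbols $Y_1,\dots,Y_k$, with $|Y_1| = 5$ and $|Y_j| = 4$ for $j\geq 2$, and
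let $Y$ be their union. Let $\cl P$ be the set of polynomials in $Y$ whose coefficients are
non-negative dyadic rationals. We write $g(y)$ for the value of $g\in\cl P$ at a family of
operators indexed by $Y$, and set
$$\hat\Omega_d = \Omega_d\otimes e_0\otimes\dots\otimes e_0\in(\ell^2)^{\otimes k}.$$

\begin{proposition}\label{p_seq}
There are $n$ and $d$, depending only on $k$, with the following property. Let $(\bN,\xi)$ be a
pointed system. Suppose that each $y\in Y_j$ is assigned a unitary in $\cl N_j$, which is a
symmetry if $j\geq 2$. Let $\eps > 0$, and let $(g_l)_{l\geq 1}$ be a sequence in $\cl P$ with
$\sum_l\|g_l(y)\xi\|^2\leq\eps^2/4$. Then there is a correlation $p$ of size $(n,4)$ such that
\begin{itemize}
\item[(i)] $p$ is realised by $(\bN^{\infty},\zeta)$ for some $\zeta$ with
$\|\zeta - \xi\otimes\hat\Omega_d\|\leq\eps$;
\item[(ii)] every pointed system realising $p$ contains a pointed system
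$(\tilde\bK,\tilde\eta)$ with contractions $\tilde y\in\tilde{\cl K}_j$, $y\in Y_j$, and a vector
$\tilde\xi$, such that
$$\|\tilde\xi - \tilde\eta\|\leq\eps \ \ \mbox{ and } \ \
\sup_l\|g_l(\tilde y)\tilde\xi\| < \infty.$$
\end{itemize}
\end{proposition}

\begin{proof}
Let $H$ be the Hilbert space of $\bN$.

\smallskip

\emph{Step 1: a program.} Let $\gamma = 2^{-s}$, where the positive integer $s$ is chosen below.
An \emph{instruction} maps a column $(v_1,v_2,v_3)$ of vectors to one of the following columns:
$$\begin{array}{ll}
\mbox{load:} & \gamma(v_1,v_1,v_3),\\
\mbox{multiply by } y\in Y: & \gamma(v_1,yv_2,v_3),\\
\mbox{add:} & \gamma(v_1,v_2,v_3 + v_2),\\
\mbox{clear:} & \gamma(v_1,v_2,0),\\
\mbox{amplify:} & (\gamma v_1,\gamma v_2,2v_3).
\end{array}$$
Label the $L = |Y| + 4$ instructions by $\iota\in\{3,6,\dots,3L\}$, and let $\Sigma_{\iota}(y)$
be the $3$ by $3$ matrix of instruction $\iota$. A program is a sequence $(\iota_t)_{t\geq 0}$ of
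labels; it generates columns $v(t)$ through $v(t+1) = \Sigma_{\iota_t}(y)v(t)$.

Our program is a concatenation of finite blocks, one for each $l$. Write
$g_l = 2^{-\nu}(w_1 + \dots + w_N)$, where the $w_i$ are monomials, possibly repeated. Block $l$
starts with a clear. For each $i$ it then performs a load, multiplications by the letters of
$w_i$ from right to left, and an add. It continues with loads until the time $t$ satisfies
$st\geq\nu$. At this point $v_3(t) = 2^{\nu - st}g_l(y)v_1(0)$. The block ends with $st - \nu$
amplifications. If $t_l$ is the time at which it ends, then
\begin{equation}\label{eq_output}
v_3(t_l) = g_l(y)v_1(0).
\end{equation}
This identity holds for all operators substituted for the symbols, and for every initial column.

Now use the given unitaries and $v(0) = (\xi,0,0)$. Then $v_1(t)$ and $v_2(t)$ have norm at most
$\gamma^t$. We have $\|v_3(t)\|\leq t\gamma^t$ unless $v(t)$ results from an amplification. Along
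the amplifications of block $l$, the norm of $v_3$ doubles until it reaches $\|g_l(y)\xi\|$.
Thus the vectors $h_i = \sum_te_t\otimes v_i(t)$ lie in $\ell^2\otimes H$, and
\begin{equation}\label{eq_mass}
\sum_{i=1}^3\|h_i\|^2\leq 1 + \sum_{t\geq 1}(2 + t^2)\gamma^{2t} + \frac43\cdot\frac{\eps^2}{4}
< 1 + \frac{\eps^2}{2},
\end{equation}
provided $s$ is large enough.

\smallskip

\emph{Step 2: a presentation.} Set $b = 3L + 1$ and
$\theta_t = \sum_{i\geq 0}\iota_{t+i}b^{-i-1}$. Then $\theta_t\in[0,1]$ and
$b\theta_t = \iota_t + \theta_{t+1}$. The variables of the presentation are the elements of
$$\cl X = \{T,q,D,P_3,P_6,\dots,P_{3L}\}\cup Y_1,$$
together with $f_1,f_2,f_3$. Write $C = b^{-1}(D + \sum_{\iota}\iota P_{\iota})$, and let $f$ be
the column $(f_1,f_2,f_3)$. The equations, all applied to the vector of the pointed system, are
\begin{gather}
P_{\iota}P_{\iota'} = \delta_{\iota,\iota'}P_{\iota}, \ \ \ DP_{\iota} = P_{\iota}D, \ \ \
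TC = DT, \ \ \ qC = \theta_0q,\label{eq_clock}\\
yT = Ty, \ \ \ yq = qy \ \ \ \ (y\in Y_1),\label{eq_comm}\\
P_{\iota}Tf = \Sigma_{\iota}(y)P_{\iota}f.\label{eq_step}
\end{gather}
A symbol $y\in Y_j$ with $j\geq 2$ occurs in just one row of one equation (\ref{eq_step}), in the
form required by Definition \ref{d_pres}. The elements of $\cl X$, and the mirrors of the $f_i$,
are required to have norm at most one. The remaining norm bounds are equal to $2/\lambda$, where
$\lambda\in(0,1)$ is chosen in Step 3. The shape, with $\ell = 3$, depends only on $k$. Let $n$
and $d$ be given by Proposition \ref{p_poly}.

\smallskip

\emph{Step 3: a solution.} Let $\cl X$ act by contractions on $\ell^2\otimes H$, with $Y_1$ acting
as given and
$$T = \sum_te_te_{t+1}^*, \ \ \ q = e_0e_0^*, \ \ \ D = \sum_t\theta_{t+1}e_te_t^*, \ \ \
P_{\iota} = \sum_{t : \iota_t = \iota}e_te_t^*.$$
These operators satisfy (\ref{eq_clock}) and (\ref{eq_comm}). The column $h = (h_1,h_2,h_3)$
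satisfies $P_{\iota}Th = \Sigma_{\iota}(y)P_{\iota}h$.

Enlarge $\bN$ to a system $\bK$ as follows. The first party receives all operators on this copy
of $\ell^2$ and on a space with orthonormal basis $\phi_0,\dots,\phi_3$. The second party
receives all operators on a space with orthonormal basis $(\chi_{w,i})$, where $w$ is a word in
$\cl X$ and $i\in\{1,2,3\}$. For $\lambda^2|\cl X| < 1$, put
$$\eta_0 = \sum_{i,w}\lambda^{|w|}\,\phi_0\otimes\chi_{w,i}\otimes wh_i
\ + \ \lambda\sum_{i=1}^3\phi_i\otimes\chi_{\emptyset,1}\otimes h_i.$$
As $\lambda\to 0$, we have $\|\eta_0\|^2\to\sum_i\|h_i\|^2$. Using (\ref{eq_mass}), fix $\lambda$
with $\|\eta_0\|^2\leq 1 + \eps^2/2$, and let $\eta = \eta_0/\|\eta_0\|$.

Represent the variable $a\in\cl X$ by $\hat a = \phi_0\phi_0^*\otimes I\otimes a$. If $S_a$ is
the isometry $\chi_{w,i}\mapsto\chi_{aw,i}$, then $\lambda^{-1}S_a^*$ is a mirror of $\hat a$.
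Set
$$f_1 = \lambda^{-1}\phi_0\phi_1^* + (I - \phi_0\phi_0^*), \ \ \ \
f_i = \lambda^{-1}\phi_0\phi_i^* \ \ (i = 2,3).$$
From the formula for $\eta_0$, the contraction $\chi_{\emptyset,1}\chi_{\emptyset,i}^*$ is a
mirror of $f_i$, and
\begin{equation}\label{eq_herald}
\phi_0\phi_0^*f_i\eta_0 = \phi_0\otimes\chi_{\emptyset,1}\otimes h_i, \ \ \ i = 1,2,3.
\end{equation}
Equations (\ref{eq_clock}) and (\ref{eq_comm}) have no constant terms, so they hold for the
operators $\hat a$. Equation (\ref{eq_step}) holds on $\eta$ by (\ref{eq_herald}). We have thus
obtained a solution. Let $p$ be the correlation provided by Proposition \ref{p_poly}.

The unit vector $\xi_0 = \phi_0\otimes\chi_{\emptyset,1}\otimes e_0\otimes\xi$ satisfies
$\hat qf_1\eta_0 = \xi_0$ and $\langle\xi_0,\eta_0\rangle = 1$. Hence
\begin{equation}\label{eq_overlap}
\langle\xi_0,\eta\rangle\geq\langle\hat qf_1\eta,\eta\rangle = \|\eta_0\|^{-2}\geq 1 - \eps^2/2,
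\end{equation}
and so $\|\eta - \xi_0\|\leq\eps$. Identify the auxiliary space of each party in $\bK^{(d)}$ with
a subspace of $\ell^2$, in such a way that $\Omega_d\otimes\xi_0$ becomes
$\xi\otimes\hat\Omega_d$. This proves (i).

\smallskip

\emph{Step 4: arbitrary realisations.} By Proposition \ref{p_poly}, every pointed system
realising $p$ contains a faithful $(\tilde\bK,\tilde\eta)$ with a solution. We denote its
operators by $T,q,D,P_{\iota},f_i$ and $\tilde y$. By faithfulness, (\ref{eq_clock}) and
(\ref{eq_comm}) are operator identities. Set $r_t = qT^t$ and $P_0 = I - \sum_{\iota}P_{\iota}$.
We claim that
\begin{equation}\label{eq_digit}
r_tC = \theta_tr_t \ \ \mbox{ and } \ \ r_tP_{\iota_t} = r_t, \ \ \ t\geq 0.
\end{equation}
The first identity holds for $t = 0$. Assume that it holds for $t$, and multiply it on the right
by $bP_{\iota}$, where $\iota\in\{0,3,\dots,3L\}$. We obtain
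$$r_tP_{\iota}D = (\theta_{t+1} + \iota_t - \iota)\,r_tP_{\iota}.$$
If $\iota\neq\iota_t$, the scalar has modulus at least $2$; since $\|D\|\leq 1$, we must have
$r_tP_{\iota} = 0$. Hence $r_tP_{\iota_t} = r_t$ and $r_tD = \theta_{t+1}r_t$. It follows that
$r_{t+1}C = r_tDT = \theta_{t+1}r_{t+1}$, and (\ref{eq_digit}) holds by induction.

Let $\tilde v(t) = r_tf\tilde\eta$. The operator $r_t$ commutes with every $\tilde y$: by
(\ref{eq_comm}) if $y\in Y_1$, and because $r_t\in\tilde{\cl K}_1$ otherwise. By
(\ref{eq_step}) and (\ref{eq_digit}),
$$\tilde v(t+1) = r_tP_{\iota_t}Tf\tilde\eta
= \Sigma_{\iota_t}(\tilde y)\,r_tP_{\iota_t}f\tilde\eta
= \Sigma_{\iota_t}(\tilde y)\tilde v(t).$$
Put $\tilde\xi = \tilde v_1(0) = qf_1\tilde\eta$. By (\ref{eq_output}),
$$\|g_l(\tilde y)\tilde\xi\| = \|r_{t_l}f_3\tilde\eta\|\leq\|f_3\|, \ \ \ l\geq 1.$$
Since $q$ and the mirror of $f_1$ are contractions, $\|\tilde\xi\|\leq 1$. By
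(\ref{eq_overlap}) and the equality of moments in Proposition \ref{p_poly},
${\rm Re}\langle\tilde\xi,\tilde\eta\rangle\geq 1 - \eps^2/2$. Therefore
$\|\tilde\xi - \tilde\eta\|\leq\eps$.
\end{proof}


\section{Certification of irreducible systems}\label{s_cert}

For the rest of the paper, $n$ and $d$ are the integers from Proposition \ref{p_seq}. They
depend only on $k$.

\begin{theorem}\label{th_main}
Let $\bN$ be a separable irreducible system, $\xi$ be a unit vector in its Hilbert space, and
$0 < \eps < 1$. There is a correlation $p$ of size $(n,4)$ with the following properties.
\begin{itemize}
\item[(i)] It is realised by $(\bN^{\infty},\zeta_0)$ for some $\zeta_0$ with
$\|\zeta_0 - \xi\otimes\hat\Omega_d\|\leq\eps$.
\item[(ii)] If $(\bM,\zeta)$ realises $p$, then there are orthogonal vectors $\xi_+$ and $\xi_-$
with
$$\|\zeta - \xi_+ - \xi_-\|\leq\eps,$$
such that $(\bM,\xi_+/\|\xi_+\|)$ contains $(\bN,\xi)$ if $\xi_+\neq 0$, and
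$(\bM,\xi_-/\|\xi_-\|)$ contains $(\overline{\bN},\bar\xi)$ if $\xi_-\neq 0$. In particular,
$\bN$ or $\overline{\bN}$ embeds in $\bM$.
\end{itemize}
\end{theorem}

\begin{proof}
The pointed system $(\bN^{\infty},\xi\otimes e_0^{\otimes k})$ is separable and irreducible. It
contains $(\bN,\xi)$ and has the same stabilisation. We may therefore assume that each $\cl N_j$
is properly infinite.

A properly infinite von Neumann algebra on a separable space has a single generator
\cite{wogen}. It is hence generated by two unitaries $u_1,u_2$, the Cayley transforms of the real
and imaginary parts of that generator. Thus $\cl N_j\cong M_2(\cl N_j)$ is generated by the four
symmetries
$$\begin{pmatrix} I & 0\\ 0 & -I\end{pmatrix}, \ \ \ \
\begin{pmatrix} 0 & u\\ u^* & 0\end{pmatrix}, \ \ u\in\{I,u_1,u_2\}.$$
Assign these to four symbols of $Y_j$. Call the fifth symbol of $Y_1$ by $J$, and assign to it
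the scalar $i$.

Let $G$ be the direct product of $k$ copies of
$\bb{Z}_2\ast\bb{Z}_2\ast\bb{Z}_2\ast\bb{Z}_2$. The symmetries define an irreducible
representation $\sigma$ of the full group C*-algebra $C^*(G)$, so
$\omega = \langle\sigma(\cdot)\xi,\xi\rangle$ is a pure state. Let
$\cl L = \{c\in C^*(G) : \sigma(c)\xi = 0\}$. By purity, $\ker\omega = \cl L + \cl L^*$
\cite[Proposition 3.13.6]{ped}. Hence a positive functional that vanishes on $\cl L$ is a
multiple of $\omega$.

For $g\in\cl P$, let $[g]\in C^*(G)$ be obtained by substituting $i$ for $J$, and the generators
of $G$ for the other symbols. The elements $[g]$ are dense in $C^*(G)$. Fix a dense sequence
$(c_s)_{s\geq 1}$ in $\cl L$. Let $(g_l)$ enumerate the following polynomials, where $N$ ranges
over the positive integers:
\begin{itemize}
\item[(a)] $N(J^2 + 1)w$, $N(y^2 + J^2)w$ and $N(Jy + yJ^3)w$, for all monomials $w$ and all
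$y\in Y\setminus\{J\}$;
\item[(b)] for each $s$, a polynomial $g_{s,N}\in\cl P$ with
$\|[g_{s,N}] - Nc_s\|\leq 2^{-s-N}\eps$.
\end{itemize}
Those in (a) annihilate $\xi$, and $\sum_{s,N}\|g_{s,N}(y)\xi\|^2\leq\eps^2/9$. Proposition
\ref{p_seq} gives a correlation $p$ satisfying (i).

Suppose that $(\bM,\zeta)$ realises $p$, and let $\tilde\bK$, $\tilde y$ and $\tilde\xi$ be as in
Proposition \ref{p_seq} (ii). It suffices to find $\xi_{\pm}$ in $\tilde\bK$. Let $K_0$ be the
closed linear span of the vectors $w(\tilde y)\tilde\xi$, where $w$ is a monomial. Letting
$N\to\infty$ in (a), we find that, on the invariant subspace $K_0$,
$$\tilde J^2 = -I, \ \ \ \tilde y^2 = I, \ \ \ \tilde J\tilde y = \tilde y\tilde J
\ \ \ \ (y\neq J).$$
These restrictions are contractions of finite order, and hence unitaries. Decompose
$K_0 = K_+\oplus K_-$ into the eigenspaces of $\tilde J$ for $\pm i$, and write
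$\tilde\xi = \xi_+ + \xi_-$ accordingly. Operators of different parties commute, so $K_{\pm}$
carries a unitary representation $\sigma_{\pm}$ of $G$, with cyclic vector $\xi_{\pm}$.

The subspaces $K_{\pm}$ reduce each $\tilde y$. Indeed, if $v\in K_{\pm}$ then
$\|\tilde yv\| = \|v\|$, so $\tilde y^*\tilde yv = v$; as $\tilde yK_{\pm} = K_{\pm}$, we obtain
$\tilde y^*K_{\pm} = K_{\pm}$.

On $K_+$ we have $g(\tilde y) = \sigma_+([g])$. By (b),
$\sup_NN\|\sigma_+(c_s)\xi_+\| < \infty$ for every $s$, and so $\sigma_+(\cl L)\xi_+ = \{0\}$.
Therefore $\langle\sigma_+(\cdot)\xi_+,\xi_+\rangle = \|\xi_+\|^2\omega$. If $\xi_+\neq 0$, the
map
$$\sigma(c)\xi\mapsto\sigma_+(c)\xi_+/\|\xi_+\|$$
extends to an isometry $V$ with range $K_+$, and $V^*\tilde yV = y$ for $y\neq J$. By Lemma
\ref{l_basic} (ii), $V$ is an embedding.

In the conjugate of $\tilde\bK$, the conjugate of $\tilde J$ acts on $\overline{K_-}$ as $i$.
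Since the polynomials $g_l$ have real coefficients, the previous paragraph applies there.
Conjugating back gives the assertion about $\xi_-$. As $\eps < 1$, the vectors $\xi_+$ and
$\xi_-$ are not both zero.
\end{proof}

\begin{remark}\label{r_scope}
\rm
Theorem \ref{th_main} certifies the algebras and the state from exact statistics. We do not
claim that the measurement operators producing $p$ are unique, as is required of an abstract
state self-test in \cite{pszz}. Some change of the state in (i) is unavoidable, since an
entangled pure state can have only local correlations \cite{wild}.
\end{remark}


\section{The hierarchy of correlation types}\label{s_hier}

\subsection{Inclusions between types}

\begin{theorem}\label{th_class}
Let $\bN$ be a separable irreducible system. There is a correlation
$p_{\bN}\in\cl C_{\bN}(n,4)$ such that the following are equivalent for every system $\bM$:
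\begin{itemize}
\item[(i)] $\cl C_{\bN}\subseteq\cl C_{\bM}$;
\item[(ii)] $\cl C_{\bN}(n,4)\subseteq\cl C_{\bM}(n,4)$;
\item[(iii)] $p_{\bN}\in\cl C_{\bM}(n,4)$;
\item[(iv)] $\bN\preceq\bM$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $p_{\bN}$ be given by Theorem \ref{th_main}, for any $\xi$ and $\eps$. The implications
(i)$\Rightarrow$(ii)$\Rightarrow$(iii) are clear. Theorem \ref{th_main} (ii), applied to
$\bM^{\infty}$, gives (iii)$\Rightarrow$(iv), and Lemma \ref{l_basic} (i) gives
(iv)$\Rightarrow$(i).
\end{proof}

\begin{remark}\label{r_irred}
\rm
Irreducibility cannot be omitted. Let each $\cl N_j$ be $L^{\infty}[0,1]$, acting on
$L^2[0,1]$. The correlations of $\bN$ are averages of spatial ones, so
$\cl C_{\bN} = \cl C_{\rm qs}$ by convexity. An embedding in the stabilised trivial system would
give a normal state on $L^{\infty}([0,1]^k)$ concentrated on the diagonal, which is impossible.
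\end{remark}

Tsirelson's problem compares all commuting models with the tensor product models. The next
corollary answers the corresponding question, for exact correlations, one system at a time.

\begin{corollary}\label{c_tensor}
A separable irreducible system $\bN$ on $H$ satisfies
$\cl C_{\bN}(n,4) = \cl C_{\rm qs}(n,4)$ if and only if there is a decomposition
$H = H_1\otimes\dots\otimes H_k$ with $\cl N_j = \cl B(H_j)$ for every $j$.
\end{corollary}

\begin{proof}
A system of the latter form has only spatial correlations. Conversely, by Theorem
\ref{th_class} we may assume that $\bN$ embeds in the stabilised trivial system, through an
isometry $V$ and normal maps $\pi_j : \cl N_j\to\cl B(\ell^2)$. By irreducibility, the $\cl N_j$
are factors, and $V^*(\pi_1\otimes\dots\otimes\pi_k)(\cdot)V$ is a normal *-homomorphism from the
factor $\cl N_1\bar\otimes\cdots\bar\otimes\cl N_k$ onto $\cl B(H)$. So this factor, and hence
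each $\cl N_j$, is of type I. Commuting type I factors that generate $\cl B(H)$ arise from a
tensor product decomposition.
\end{proof}

For a von Neumann algebra $\cl M$ in standard form, let $\cl C_{\cl M}$ be the correlation type
of the two-party system $(L^2(\cl M);\cl M,\cl M')$.

\begin{corollary}\label{c_factor}
Let $k = 2$, let $\cl N$ be a factor with separable predual, and let $\cl M$ be a von Neumann
algebra. Then $\cl C_{\cl N}(n,4)\subseteq\cl C_{\cl M}(n,4)$ if and only if $\cl N$ or
$\cl N^{\rm op}$ is isomorphic to the range of a normal conditional expectation on a corner of
$\cl M\bar\otimes\cl B(\ell^2)$.
\end{corollary}

\begin{proof}
The conjugate of the standard system of $\cl N$ is that of $\cl N^{\rm op}$. The stabilisation of
the standard system of $\cl M$ is that of $\cl A = \cl M\bar\otimes\cl B(\ell^2)$. Given an
embedding $(V,\pi_1,\pi_2)$ of the standard system of $\cl N$ in that of $\cl A$, the set
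$V^*\cl AV$ commutes with $\cl N'$. Hence $x\mapsto\pi_1(V^*xV)$ is a normal conditional
expectation from $\pi_1(I)\cl A\pi_1(I)$ onto $\pi_1(\cl N)$.

Conversely, the support $s$ of a normal conditional expectation commutes with its range. Cutting
by $s$, we obtain a faithful normal conditional expectation from $s\cl As$ onto a copy of
$\cl N$. Then $L^2(\cl N)$ is an $\cl N$-subbimodule of $L^2(s\cl As)\subseteq L^2(\cl A)$
\cite[Section IX.4]{tak}, and the inclusion is an embedding. Now apply Theorem \ref{th_class}.
\end{proof}

The next proof adapts the separability argument of Ozawa \cite{oz}.

\begin{corollary}\label{c_universal}
No separable system $\bM$ satisfies $\cl C_{\bM}(n,4) = \cl C_{\rm qc}(n,4)$.
\end{corollary}

\begin{proof}
By a theorem of Gromov and Olshanskii (see \cite{oz}), there is a discrete group $\Gamma$ with
property (T) which has uncountably many normal subgroups $\Delta_{\alpha}$ with infinite simple
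quotients. The left and right regular representations of $\Gamma/\Delta_{\alpha}$, together with
trivial algebras for the other parties, form a separable irreducible system isomorphic to its
conjugate.

Suppose that $\bM$ is as in the statement. By Theorem \ref{th_class}, all these systems embed in
$\bM^{\infty}$. Adding $I - \pi_j(I)$ to the images of the group unitaries, we obtain unitary
representations $u_{\alpha}$ and $v_{\alpha}$ of $\Gamma$ in the first and second algebra of
$\bM^{\infty}$, trivial on $\Delta_{\alpha}$. We also obtain unit vectors $\zeta_{\alpha}$ with
$$u_{\alpha}(g)v_{\alpha}(g)\zeta_{\alpha} = \zeta_{\alpha} \ \ (g\in\Gamma), \ \ \ \
u_{\alpha}(g)\zeta_{\alpha}\perp\zeta_{\alpha} \ \ (g\notin\Delta_{\alpha}).$$

By property (T), there are a finite set $S\subseteq\Gamma$ and $\delta > 0$ such that, in any
unitary representation, a unit vector moved by less than $\delta$ by $S$ is moved by less than
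$1$ by all of $\Gamma$. The unitary group of a separable space is second countable in the strong
topology. Hence there are $\alpha\neq\beta$ with
$\|(v_{\beta}(g) - v_{\alpha}(g))\zeta_{\alpha}\| < \delta$ for $g\in S$. The representation
$g\mapsto u_{\alpha}(g)v_{\beta}(g)$ therefore moves $\zeta_{\alpha}$ by less than $1$. As
$\Delta_{\alpha}$ and $\Delta_{\beta}$ are distinct maximal normal subgroups, there is
$g\in\Delta_{\beta}\setminus\Delta_{\alpha}$. This element moves $\zeta_{\alpha}$ by $\sqrt2$, a
contradiction.
\end{proof}

\subsection{Values of games}

For a real linear functional $\beta$ on the correlations of a given size, let
$$\omega_{\bM}(\beta) = \sup\{\beta(p) : p\in\cl C_{\bM}\}.$$
The value of a non-local game is a special case. These numbers depend only on the closure
$\overline{\cl C}_{\bM}$, and they determine it by convexity.

Fix a free ultrafilter $\cl U$ on $\bb{N}$. Let $\bM^{\cl U}$ be the system on the ultrapower of
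the Hilbert space of $\bM^{\infty}$ whose $j$-th algebra is generated by the bounded sequences in
$\cl M_j\bar\otimes\cl B(\ell^2)$.

\begin{lemma}\label{l_closure}
Let $\bM$ be a system.
\begin{itemize}
\item[(i)] We have $\cl C_{\bM^{\cl U}} = \overline{\cl C}_{\bM}$, and each of these correlations
is realised by a vector of $\bM^{\cl U}$.
\item[(ii)] Let $\cl B_j\subseteq\cl M_j$ be unital C*-subalgebras, and $\rho$ be a unital
representation of the C*-algebra $\cl B$ they generate. The system $\bL$ with algebras
$\rho(\cl B_j)''$ satisfies $\cl C_{\bL}\subseteq\overline{\cl C}_{\bM}$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider a system whose $j$-th algebra is the weak closure of the image of a unital C*-algebra
$\cl A_j$, and a correlation realised in its stabilisation. Up to a small error, we may truncate
the vector, and compress the POVM's, so that each copy of $\ell^2$ is replaced by $\bb{C}^r$.
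For a POVM $(E_a)_{a=1}^m$, the column $(E_a^{1/2})_{a<m}$ is a contraction. By Kaplansky's
Density Theorem and the lifting of contractions, it is a strong* limit of images of contractive
columns $(c_a)_{a<m}$ over $M_r(\cl A_j)$. The elements $c_a^*c_a$ and
$I - \sum_ac_a^*c_a$ form a POVM. So the correlation is a limit of correlations given by POVM's
in the algebras $M_r(\cl A_j)$.

(i) Take for $\cl A_j$ the algebra of bounded sequences. The approximating correlations are then
limits along $\cl U$ of elements of $\cl C_{\bM}$, so
$\cl C_{\bM^{\cl U}}\subseteq\overline{\cl C}_{\bM}$. Conversely, realisations of a convergent
sequence in $\cl C_{\bM}$ combine to a realisation of its limit in $\bM^{\cl U}$.

(ii) Take $\cl A_j = \cl B_j$. Every state of $\cl B\otimes M_r^{\otimes k}$ is a weak* limit of
convex combinations of vector states in the given faithful representation. The claim follows
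from the convexity of $\cl C_{\bM}$.
\end{proof}

\begin{theorem}\label{th_values}
The following are equivalent for arbitrary systems $\bN$ and $\bM$:
\begin{itemize}
\item[(i)] $\omega_{\bN}(\beta)\leq\omega_{\bM}(\beta)$ for all functionals $\beta$ of size
$(n,4)$;
\item[(ii)] $\omega_{\bN}(\beta)\leq\omega_{\bM}(\beta)$ for all functionals $\beta$ of all
sizes.
\end{itemize}
If $\bN$ is separable and irreducible, both are equivalent to $\bN\preceq\bM^{\cl U}$.
\end{theorem}

\begin{proof}
By the Hahn--Banach Theorem and Lemma \ref{l_closure} (i), condition (i) says that
$\overline{\cl C}_{\bN}(n,4)\subseteq\cl C_{\bM^{\cl U}}(n,4)$, and condition (ii) says the same
for all sizes. The last assertion therefore follows from Theorem \ref{th_class}.

Assume (i), and let $p$ be an extreme point of $\overline{\cl C}_{\bN}(n',m')$. Realise $p$ in
$\bN^{\cl U}$. Let $\cl B_j$ be the C*-algebra generated by the effects of party $j$, and $\cl B$
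be the separable C*-algebra generated by all effects. By Lemma \ref{l_closure}, every state of
$\cl B$ gives a correlation in $\overline{\cl C}_{\bN}(n',m')$. The states giving $p$ thus form a
non-empty closed face, which contains a pure state. Its GNS representation defines a separable
irreducible system $\bL$ with $p\in\cl C_{\bL}\subseteq\overline{\cl C}_{\bN}$. By (i),
$\cl C_{\bL}(n,4)\subseteq\cl C_{\bM^{\cl U}}(n,4)$, and Theorem \ref{th_class} gives
$p\in\cl C_{\bM^{\cl U}}$. Taking convex combinations of extreme points, we obtain (ii). The
converse is trivial.
\end{proof}


\begin{thebibliography}{99}

\bibitem{bell}
{\sc J.\,S.\,Bell},
{\it On the Einstein Podolsky Rosen paradox},
{\rm Physics 1 (1964), 195-200}.

\bibitem{bsca}
{\sc J.\,Bowles, I.\,\v{S}upi\'c, D.\,Cavalcanti and A.\,Ac\'in},
{\it Device-independent entanglement certification of all entangled states},
{\rm Phys. Rev. Lett. 121 (2018), 180503}.

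\bibitem{buscemi}
{\sc F.\,Buscemi},
{\it All entangled quantum states are nonlocal},
{\rm Phys. Rev. Lett. 108 (2012), 200401}.

\bibitem{cmv}
{\sc R.\,Chen, L.\,Man\v{c}inska and J.\,Vol\v{c}i\v{c}},
{\it All real projective measurements can be self-tested},
{\rm Nature Physics 20 (2024)}.

\bibitem{cz}
{\sc R.\,Chen and Y.\,Zhao},
{\it A non-robust quantum correlation self-test},
{\rm preprint (2026), arXiv:2609.25117}.

\bibitem{cgs}
{\sc A.\,Coladangelo, K.\,T.\,Goh and V.\,Scarani},
{\it All pure bipartite entangled states can be self-tested},
{\rm Nat. Commun. 8 (2017), 15485}.

\bibitem{cs}
{\sc A.\,Coladangelo and J.\,Stark},
{\it An inherently infinite-dimensional quantum correlation},
{\rm Nat. Commun. 11 (2020), 3335}.

\bibitem{ctt}
{\sc J.\,Crann, I.\,G.\,Todorov and L.\,Turowska},
{\it An operator system approach to self-testing},
{\rm preprint (2025), arXiv:2506.17980}.

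\bibitem{dm}
{\sc S.\,Douglas and N.\,Mghirbi},
{\it A trace costs one quantifier: the exact complexity of perfect play in nonlocal games},
{\rm preprint (2026), arXiv:2611.10481}.

\bibitem{fu}
{\sc H.\,Fu},
{\it Constant-sized correlations are sufficient to robustly self-test maximally entangled states
with unbounded dimension},
{\rm arXiv:1911.01494}.

\bibitem{harris}
{\sc S.\,J.\,Harris},
{\it Self-testing of exact entanglement embezzlement},
{\rm preprint (2026), arXiv:2605.22713}.

\bibitem{ht}
{\sc G.\,Hoefer and I.\,G.\,Todorov},
{\it Quantum hypergraph homomorphisms and non-local games},
{\rm Dissertationes Math.; arXiv version of November 2022}.

\bibitem{jnvwy}
{\sc Z.\,Ji, A.\,Natarajan, T.\,Vidick, J.\,Wright and H.\,Yuen},
{\it MIP*=RE},
{\rm preprint (2020), arXiv:2001.04383}.

\bibitem{ksv}
{\sc A.\,Yu.\,Kitaev, A.\,H.\,Shen and M.\,N.\,Vyalyi},
{\it Classical and quantum computation},
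{\rm American Mathematical Society, 2002}.

\bibitem{lsww}
{\sc L.\,van Luijk, A.\,Stottmeister, R.\,F.\,Werner and H.\,Wilming},
{\it Embezzlement of entanglement, quantum fields, and the classification of von Neumann
algebras},
{\rm arXiv:2401.07299}.

\bibitem{mps}
{\sc L.\,Man\v{c}inska, J.\,Prakash and C.\,Schafhauser},
{\it Constant-sized robust self-tests for states and measurements of unbounded dimension},
{\rm arXiv:2103.01729}.

\bibitem{mm}
{\sc M.\,McKague and M.\,Mosca},
{\it Generalized self-testing and the security of the 6-state protocol},
{\rm Theory of Quantum Computation, Communication, and Cryptography (TQC 2010), Springer, 2011}.

\bibitem{oz}
{\sc N.\,Ozawa},
{\it There is no separable universal ${\rm II}_1$-factor},
{\rm Proc. Amer. Math. Soc. 132 (2004), 487-490}.

\bibitem{ps}
{\sc C.\,Paddock and S.\,Schmidt},
{\it A commuting operator self-test for exact entanglement embezzlement},
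{\rm preprint (2026), arXiv:2609.38083}.

\bibitem{pszz}
{\sc C.\,Paddock, W.\,Slofstra, Y.\,Zhao and Y.\,Zhou},
{\it An operator-algebraic formulation of self-testing},
{\rm Ann. Henri Poincar\'e 25 (2024)}.

\bibitem{ped}
{\sc G.\,K.\,Pedersen},
{\it C*-algebras and their automorphism groups},
{\rm Academic Press, 1979}.

\bibitem{pop}
{\sc G.\,Popescu},
{\it Poisson transforms on some C*-algebras generated by isometries},
{\rm J. Funct. Anal. 161 (1999), 27-61}.

\bibitem{slofstra}
{\sc W.\,Slofstra},
{\it The set of quantum correlations is not closed},
{\rm Forum Math. Pi 7 (2019), E1}.

\bibitem{tak}
{\sc M.\,Takesaki},
{\it Theory of operator algebras I, II},
{\rm Springer, 1979 and 2003}.

\bibitem{wogen}
{\sc W.\,Wogen},
{\it On generators for von Neumann algebras},
{\rm Bull. Amer. Math. Soc. 75 (1969), 95-99}.

\bibitem{wild}
{\it Prescribing Bell nonlocality of wild pure states with fixed marginals},
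{\rm preprint (2026), arXiv:2612.31712}.

\bibitem{allpure}
{\it Self-testing all pure entangled states in a standard Bell experiment},
{\rm preprint (2026), arXiv:2612.30464}.

\end{thebibliography}

\end{document}
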